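\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{A short proof of the pole expansion for tail probabilities\\
in the critical Gaussian many-sources regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janssen and van Leeuwaarden expanded the tail of the stationary queue length of
a discrete queue with many sources into contributions of the poles of its
generating function. These poles merge in the critical regime, so the expansion
and its coefficients have to be controlled uniformly in the size of the system.
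We give a short proof of their theorem, with the same explicit coefficients and
the same rate of convergence. It uses Spitzer's identity, the Berry--Esseen
inequality and one shift of a straight contour. The zeros inside the unit disk
and the saddle point method are not needed, and all poles are treated by the
same argument.
\end{abstract}

\section{Introduction}
When a probability generating function (PGF) continues meromorphically beyond
the unit disk, the residue theorem writes the tail of the distribution as a sum
of geometric terms, one for each pole, plus a contour integral. Keeping only the
first term gives the dominant pole approximation (DPA), a standard device of
asymptotic analysis \cite{FS}. For one fixed distribution its justification is
immediate. For a family of distributions whose poles run together, it requires
estimates that hold uniformly over the family. This paper concerns such a
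family, studied by Janssen and van Leeuwaarden \cite{JvL}.

\vspace{.4cm}
\noindent{\bf A queue whose poles merge.}
A server handles at most $s$ units of work per period and is fed by $n$
independent sources. Its load is $1-\gamma/\sqrt s$. As $s\to\infty$, the poles
$Z_0,Z_{\pm1},\ldots$ of the PGF of the stationary queue length $Q$ approach $1$
at rate $s^{-1/2}$. The main theorem of \cite{JvL} (Theorem~5.6, together with
(3.21) and Proposition~5.5) states that there is nevertheless an asymptotic
series
\begin{equation}\label{series}
\PP(Q>N)\sim\re\Bigl[\frac{c_0}{(1-Z_0)Z_0^{N+1}}
+2\sum_{k=1}^\infty\frac{c_k}{(1-Z_k)Z_k^{N+1}}\Bigr],
\end{equation}
with $c_k$ the residue at $Z_k$, and that each front factor $c_k/(1-Z_k)$ lies
within $O(s^{-1/2})$ of an explicit nonzero quantity. In particular, the
relative error of the DPA is $O(\e^{-DN/\sqrt s})$ with $D>0$ independent of
$s$. We prove these statements in Theorem~\ref{main}.

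\vspace{.4cm}
\noindent{\bf What makes the proof short?}
The argument in \cite{JvL} starts from a product over $s-1$ zeros inside the
unit disk. The product is converted into a Cauchy integral, which is analyzed
with the saddle point method of \cite{JLM}, first for the dominant pole and then
for the others. The remainder is estimated along a contour assembled from a
line segment and an arc. We replace these steps by three observations.

First, Spitzer's identity writes the PGF as $\e^{-L_s}/(1-f_s)$, where $f_s$ is
the transform of the net input and $L_s$ is a series. A logarithmic series
dominates $L_s$, so the numerator is bounded uniformly in $s$. Second, the
$m$th term of $L_s$ involves $mn$ independent summands and carries the weight
$1/m$. The Berry--Esseen errors therefore add up to $O(n^{-1/2}\sum m^{-3/2})$,
which gives the rate for every front factor. Third, running the queue for one
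more period before inverting the PGF puts an extra factor $f_s$ into the
integrand. This factor has Gaussian decay, so the remainder can be bounded by
taking absolute values along a straight line. This also removes the factor
$\ln s$ that appears in the remainder bound of \cite[Subsection~4.2]{JvL}.

The theorem, including the location of the poles and the formula for the front
factors, is due to \cite{JvL}, and the tools used here are classical. The
representation of the PGF is the Wiener--Hopf factorization of Spitzer
\cite{Spitzer}; its relation to the product formula is explained in
\cite{JvLS}. For a fixed random walk, Sgibnev \cite{Sgibnev} expands the tail of
the maximum over the roots of the characteristic equation. Comparing Spitzer's
series term by term with its Gaussian counterpart is an idea that Janssen, van
Leeuwaarden and Zwart \cite{JLZ} used for the empty-queue probability and the
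first moments of the $M/D/s$ queue. The Gaussian random walk arises as a
queueing limit in \cite{JMM}, and the limiting front factor of the dominant pole
goes back to Siegmund \cite{Siegmund} and Chang and Peres \cite{CP}. Our
contribution is the short route from these tools to \eqref{series}. No result of
\cite{JvL} or \cite{JLM} is assumed.

\vspace{.4cm}
\noindent{\bf Outline of the paper.}
Section~\ref{sec2} fixes the model and states the two textbook results that we
use. Section~\ref{sec3} presents four lemmas and the theorem. The proof is given
in Section~\ref{sec4}, apart from elementary facts about $f_s$ that are verified
in the appendix. Section~\ref{sec5}, which is not needed for the theorem,
recovers the Riemann zeta series for the leading front factor and discusses
levels $N$ of order $\sqrt s$.

\section{Model and preliminaries}\label{sec2}
Let $X$ be a nonnegative integer-valued random variable with mean $\mu$ and
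variance $\sigma^2$, whose PGF $X(z)$ has radius of convergence $r>1$. As in
\cite{JvL}, we assume that
\begin{equation}\label{aper}
|X(\e^{i\theta})|<1,\qquad 0<|\theta|\le\pi,
\end{equation}
so that $\mu,\sigma>0$. The demands $A_1,A_2,\ldots$ in successive periods are
independent copies of a sum $A$ of $n$ independent copies of $X$. Thus
$A(z)=X(z)^n$. With integer capacity $s>n\mu$, the queue evolves as
\begin{equation}\label{lindley}
Q_{j+1}=\max\{Q_j+A_j-s,0\}.
\end{equation}
Let $Q$ have the stationary distribution, and write $Q(z)=\E z^Q$.

The law of $Q$ is that of the all-time maximum of the random walk
$T_m=A_1+\cdots+A_m-ms$, $m\ge0$, which has negative drift. \emph{Spitzer's
identity} (\cite{Spitzer}, \cite[Chapter~XVIII]{Feller}) therefore reads
\begin{equation}\label{spitzer}
Q(z)=\exp\Bigl(\sum_{m=1}^\infty\frac1m\,
\E\bigl[z^{\max(T_m,0)}-1\bigr]\Bigr),\qquad |z|\le1 .
\end{equation}
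The \emph{Berry--Esseen inequality} \cite[Section~XVI.5]{Feller} states that the
distribution function of a sum of $l$ independent copies of $X$ differs from the
normal distribution function with the same mean and variance by at most
$3\,\E|X-\mu|^3/(\sigma^3\sqrt l)$.

\section{Overview and main result}\label{sec3}
From now on $s$ is large and
\begin{equation}\label{regime}
\frac{n\mu}{s}=1-\frac{\gamma}{\sqrt s},
\end{equation}
where $\gamma$ ranges over a compact subset of $(0,\infty)$. Implied constants,
the positive constants $c,\delta,D$, and the meaning of ``$s$ large'' may depend
on $X$, on this compact set and on the number of poles considered. They never
depend on $s$ or $N$. Put
\begin{equation}\label{taub}
\tau=\sigma\sqrt{n/2},\qquad b=\frac{s-n\mu}{2\tau}.
\end{equation}
Then $\tau$ is of exact order $\sqrt s$, and $b$ stays in a compact subset of
$(0,\infty)$.

The steps of the scaled walk $S_m=T_m/\tau$ have mean $-2b$ and variance $2$.
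Let $G_m$ be the Gaussian random walk whose steps have the same mean and
variance. We work in the variable $w$ given by $z=\e^{w/\tau}$, and set
\begin{equation}\label{fdef}
f_s(w)=\E\,\e^{wS_1}=z^{-s}A(z),\qquad f(w)=\E\,\e^{wG_1}=\e^{w^2-2bw}.
\end{equation}
The first two lemmas, proved in the appendix, compare these functions.

\begin{lem}\label{lemf}
The following hold for large $s$.
\begin{itemize}
\item[\rm(i)] $f_s(w)=f(w)+O(s^{-1/2})$ for bounded $w$. In particular, $f_s(b)$
is bounded away from $1$.
\item[\rm(ii)] $|f_s(w)|\le f_s(b)^{(\re w)/b}<1$ for $0<\re w\le b$.
\item[\rm(iii)] $f_s(x+iy)=O(\e^{-cy^2})$ for bounded $x\ge0$ and
$|y|\le\pi\tau$.
\end{itemize}
\end{lem}

With the principal square root, define
\begin{equation}\label{wk}
d_k=\sqrt{b^2-2\pi ik},\qquad w_k=b+d_k,\qquad k\in\mathbb Z .
\end{equation}
The zeros of $1-f$ are the points $b\pm d_k$. Since
$2(\re d_k)^2=b^2+(b^4+4\pi^2k^2)^{1/2}$, the numbers $\re d_k\ge b$ increase
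strictly with $|k|$. So the zeros with $\re w>0$ are the $w_k$, and they are
simple because $f'(w_k)=2d_k$.

\begin{lem}\label{lemzeros}
Fix $M\ge0$ and let $x_M=\frac12\re(w_M+w_{M+1})$. For large $s$, the function
$1-f_s$ has exactly $2M+1$ zeros in $0<\re w\le x_M$, $|\im w|\le\pi\tau$. They
are simple and satisfy
\begin{equation}\label{omega}
\omega_k=\overline{\omega_{-k}}=w_k+O(s^{-1/2}),\qquad |k|\le M .
\end{equation}
Moreover, there are $c,\delta>0$ such that the disks $|w-w_k|\le\delta$,
$|k|\le M$, are disjoint and lie in $b<\re w<x_M$, and such that $|1-f_s|\ge c$
on their boundaries and on the segment $\re w=x_M$, $|\im w|\le\pi\tau$.
\end{lem}

Thus $Z_k=\e^{\omega_k/\tau}$, $|k|\le M$, are the zeros of $z^s-A(z)$ in
$1<|z|\le\e^{x_M/\tau}$, and $|Z_k|$ increases strictly with $|k|$. To describe
$Q(z)$ near these points we use the series
\begin{equation}\label{Ldef}
L_s(w)=\sum_{m=1}^\infty\frac1m\,\E\,\e^{w\min(S_m,0)},\qquad
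L(w)=\sum_{m=1}^\infty\frac1m\,\E\,\e^{w\min(G_m,0)} .
\end{equation}

\begin{lem}\label{lemWH}
For large $s$, both series are analytic in $\re w>0$, and they are $O(1)$ on
$\re w\ge b$. The power series $Q(z)$ converges for $|z|<\e^{b/\tau}$, and
\begin{equation}\label{WH}
Q(\e^{w/\tau})=\frac{\e^{-L_s(w)}}{1-f_s(w)},\qquad 0<\re w<b .
\end{equation}
\end{lem}

The right-hand side of \eqref{WH} has period $2\pi i\tau$. It continues $Q(z)$
meromorphically to $|z|<r$, with a simple pole at each $Z_k$. We write
\begin{equation}\label{Ck}
c_k=\Res_{z=Z_k}Q(z),\qquad C_k=\frac{c_k}{1-Z_k}.
\end{equation}
The limits of the front factors $C_k$ involve the integral
\begin{equation}\label{Jdef}
J(d)=\frac1\pi\int_0^\infty\frac{d}{t^2+d^2}\,
\ln\bigl(1-\e^{-b^2-t^2}\bigr)\,{\rm d}t,\qquad \re d>0 .
\end{equation}

\begin{lem}\label{lemBE}
For $\re w>0$ and $\re d>0$,
\begin{equation}\label{LL}
L_s(w)=L(w)+O\Bigl(\frac{|w|}{\re w}\,s^{-1/2}\Bigr),\qquad
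L(b+d)=-J(b)-J(d).
\end{equation}
\end{lem}

\begin{thm}[Janssen and van Leeuwaarden]\label{main}
Fix $M\ge0$. For large $s$ and all $N=0,1,\ldots$,
\begin{equation}\label{expansion}
\PP(Q>N)=\re\Bigl[\frac{C_0}{Z_0^{N+1}}+2\sum_{k=1}^M\frac{C_k}{Z_k^{N+1}}\Bigr]
+O\bigl(|Z_{M+1}|^{-N}\bigr).
\end{equation}
For $|k|\le M$,
\begin{equation}\label{front}
C_k=H_k(b)\bigl(1+O(s^{-1/2})\bigr),\qquad
H_k(b)=\frac{\exp(J(d_k)+J(d_0))}{2d_k(d_k+d_0)},
\end{equation}
and $|H_k(b)|$ is bounded away from $0$ and $\infty$. Consequently,
\eqref{series} is an asymptotic series in which the ratio of the terms with
indices $M$ and $M-1$ is $O(|Z_{M-1}/Z_M|^N)$ for $M\ge1$, and for some $D>0$
\begin{equation}\label{DPA}
\PP(Q>N)=\frac{c_0}{(1-Z_0)Z_0^{N+1}}\Bigl(1+O\bigl(\e^{-DN/\sqrt s}\bigr)\Bigr).
\end{equation}
\end{thm}

The parameters used in \cite{JvL} are $a_0=\sqrt{2\mu}/\sigma$ and
$b_0=\gamma a_0/2$. By \eqref{regime},
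\[
\frac1\tau=\frac{a_0}{\sqrt{n\mu}}=\frac{a_0}{\sqrt s}+O(s^{-1}),\qquad
b=b_0\sqrt{\frac{s}{n\mu}}=b_0+O(s^{-1/2}),
\]
so \eqref{omega} becomes
$Z_k=1+a_0s^{-1/2}\bigl(b_0+\sqrt{b_0^2-2\pi ik}\,\bigr)+O(s^{-1})$. The front
factors in \cite{JvL} have $b_0$ in place of $b$, and a number
$B=\e^{-b_0^2}+O(s^{-1/2})$ in place of the factor $\e^{-b^2}$ in \eqref{Jdef}.
Differentiation under the integral shows that $H_k$ is locally Lipschitz in
these two parameters, so the two forms of \eqref{front} are equivalent.

\section{The expansion through one contour shift}\label{sec4}
Subsection~\ref{sub1} treats the numerator in \eqref{WH}. In
Subsection~\ref{sub2} we write the tail probability as an integral, evaluate the
residues, and bound what remains.

\subsection{Analysis of Spitzer's series}\label{sub1}

\subsubsection{Proof of Lemma \ref{lemWH}}
Let $0<x\le b$ and $\re w\ge x$. Then $|\e^{w\min(u,0)}|\le\e^{xu}$ for all real
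$u$. So the $m$th term of $L_s(w)$ has modulus at most $f_s(x)^m/m$, where
$f_s(x)<1$ by Lemma~\ref{lemf}(ii). This gives analyticity, and for $x=b$ it
gives
\[
|L_s(w)|\le-\ln(1-f_s(b))=O(1),\qquad \re w\ge b .
\]
The same argument applies to $L$, with $f$ in place of $f_s$.

For $|z|\le\e^{b/\tau}$ we have $|z^{\max(T_m,0)}-1|\le2\e^{bS_m}$, and the
right-hand side has mean $2f_s(b)^m$. Hence the series in \eqref{spitzer}
converges uniformly on this disk. In its interior, therefore, the power series
$Q(z)$ converges and \eqref{spitzer} remains valid. Now insert
\[
\e^{w\max(S_m,0)}-1=\e^{wS_m}-\e^{w\min(S_m,0)}
\]
into \eqref{spitzer}. For $0<\re w<b$ the exponent becomes
$\sum_m f_s(w)^m/m-L_s(w)$, which gives \eqref{WH}. \qed

\subsubsection{Proof of Lemma \ref{lemBE}}
The variable $S_m$ is an increasing affine function of a sum of $mn$ independent
copies of $X$, and it has the same mean and variance as $G_m$. By the
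Berry--Esseen inequality,
\begin{equation}\label{BE}
\sup_u|\PP(S_m\le u)-\PP(G_m\le u)|=O\bigl((ms)^{-1/2}\bigr),
\end{equation}
uniformly in $m$. For any real random variable $Y$ and $\re w>0$,
\[
\E\,\e^{w\min(Y,0)}=1-w\int_{-\infty}^0\e^{wu}\,\PP(Y\le u)\,{\rm d}u .
\]
So the $m$th terms in \eqref{Ldef} differ by $O(m^{-3/2}s^{-1/2}|w|/\re w)$.
Summing over $m$ proves the first formula.

The density of $G_m$ is $\e^{-mb^2-bu}g_m(u)$, where
\[
g_m(u)=\frac{\e^{-u^2/4m}}{\sqrt{4\pi m}}
=\frac1\pi\int_0^\infty\e^{-mt^2}\cos(tu)\,{\rm d}t .
\]
Separating $G_m>0$ from $G_m<0$, and using
$\int_0^\infty\e^{-du}\cos(tu)\,{\rm d}u=d/(t^2+d^2)$, we get
\begin{align}
\E\,\e^{(b+d)\min(G_m,0)}
&=\e^{-mb^2}\int_0^\infty\bigl(\e^{-bu}+\e^{-du}\bigr)g_m(u)\,{\rm d}u\nonumber\\
&=\frac1\pi\int_0^\infty\Bigl(\frac{b}{t^2+b^2}+\frac{d}{t^2+d^2}\Bigr)
\e^{-m(b^2+t^2)}\,{\rm d}t.\label{gaussterm}
\end{align}
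Division by $m$ and summation give the second formula. All sums and integrals
here converge absolutely. \qed

\subsection{Proof of Theorem \ref{main}}\label{sub2}
Let $W=Q+A-s$, with $A$ independent of $Q$. By \eqref{lindley},
$\PP(Q>N)=\PP(W>N)$ for $N\ge0$. Expanding $1/(z-1)=\sum_{j\ge1}z^{-j}$ on the
circle $|z|=\e^{b/(2\tau)}$ shows that
\[
\PP(Q>N)=\frac1{2\pi i}\oint\frac{\E z^W}{(z-1)z^{N+1}}\,{\rm d}z,
\qquad \E z^W=Q(z)\,z^{-s}A(z).
\]
With $z=\e^{w/\tau}$ and \eqref{WH}, this becomes
\begin{equation}\label{inversion}
\PP(Q>N)=\frac1{2\pi i}\int_{b/2-i\pi\tau}^{b/2+i\pi\tau}
F_s(w)\,\e^{-(N+1)w/\tau}\,{\rm d}w,\qquad
F_s(w)=\frac{f_s(w)\,\e^{-L_s(w)}}{(1-f_s(w))\,\tau(1-\e^{-w/\tau})}.
\end{equation}
Since $F_s(w)\,{\rm d}w=Q(z)z^{-s}A(z)\,{\rm d}z/(z-1)$ and $Z_k^{-s}A(Z_k)=1$,
the residue of $F_s$ at $\omega_k$ is $-C_k$. We apply Lemma~\ref{lemzeros} with
$M+1$ in place of $M$.

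\subsubsection{The front factors}
Let $|k|\le M+1$. On the circle $|w-w_k|=\delta$ we have
$\tau(1-\e^{-w/\tau})=w+O(s^{-1/2})$, and the denominator of $F_s$ is bounded
away from $0$. Lemmas~\ref{lemf}(i), \ref{lemWH} and \ref{lemBE} therefore give,
on this circle,
\[
F_s(w)=\frac{f(w)\,\e^{-L(w)}}{(1-f(w))\,w}+O(s^{-1/2}).
\]
Inside the circle, the only pole of $F_s$ is $\omega_k$, and the only pole of
the fraction on the right is $w_k$. Integrating around the circle, with
$f(w_k)=1$ and $f'(w_k)=2d_k$, we obtain
\[
C_k=\frac{\e^{-L(w_k)}}{2d_kw_k}+O(s^{-1/2}).
\]
The main term is bounded away from $0$ and $\infty$ in modulus, because
$L(w_k)=O(1)$. It equals $H_k(b)$ by \eqref{LL} and $d_0=b$. This proves
\eqref{front}.

\subsubsection{The remaining integral}
Move the segment in \eqref{inversion} to $\re w=x$, where $x=x_{M+1}$. The
integrand has period $2\pi i\tau$, so the two horizontal sides cancel, and
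\begin{equation}\label{shift}
\PP(Q>N)=\sum_{|k|\le M+1}\frac{C_k}{Z_k^{N+1}}
+\frac1{2\pi i}\int_{x-i\pi\tau}^{x+i\pi\tau}F_s(w)\,\e^{-(N+1)w/\tau}\,{\rm d}w .
\end{equation}
At $w=x+iy$ on the new segment, Lemmas~\ref{lemf}(iii), \ref{lemWH} and
\ref{lemzeros} give
\[
f_s(w)=O(\e^{-cy^2}),\qquad L_s(w)=O(1),\qquad |1-f_s(w)|\ge c,
\]
while $\tau|1-\e^{-w/\tau}|\ge\tau(1-\e^{-x/\tau})\ge x/2$. Hence
$F_s(w)=O(\e^{-cy^2})$, and the integral in \eqref{shift} is
$O(\e^{-(N+1)x/\tau})$. As $\e^{x/\tau}>|Z_{M+1}|$, the integral and the two
terms with $|k|=M+1$ are all $O(|Z_{M+1}|^{-N})$. The terms with indices $k$ and
$-k$ are complex conjugates, so \eqref{expansion} follows.

By \eqref{front}, the $k$th term has modulus of exact order $|Z_k|^{-N}$, which
gives the statement about ratios. Finally, \eqref{DPA} is the case $M=0$ of
\eqref{expansion}, because
$\ln(|Z_1|/Z_0)=\re(\omega_1-\omega_0)/\tau\ge D/\sqrt s$ by \eqref{omega}.
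\qed

\section{Leading term and the Gaussian random walk}\label{sec5}
We add two consequences. The first recovers the other expressions for $C_0$
given in \cite[Propositions~3.5 and~5.1]{JvL}. The second describes the tail at
the scale of the fluctuations of the demand.

\subsection{Series with the Riemann zeta function}
The series below is due to Chang and Peres \cite{CP}. We derive it by the method
of \cite{Lerch}, which rests on the classical expansion
\cite[Section~1.11]{Bateman}
\begin{equation}\label{lerch}
\sum_{m=1}^\infty\frac{\e^{-mt}}{\sqrt m}
=\sqrt{\frac\pi t}+\sum_{j=0}^\infty\zeta(\tfrac12-j)\frac{(-t)^j}{j!},
\qquad 0<t<2\pi .
\end{equation}

\begin{prop}
We have $\ln C_0=-\ln(4b^2)+2\ln Q(0)+O(s^{-1/2})$, and
\begin{equation}\label{zeta}
\ln H_0(b)=\frac{2b}{\sqrt\pi}\sum_{j=0}^\infty
\frac{\zeta(\frac12-j)(-b^2)^j}{j!\,(2j+1)},\qquad 0<b<\sqrt{2\pi}.
\end{equation}
\end{prop}

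\begin{proof}
The part of \eqref{gaussterm} that comes from $G_m>0$ shows that
$J(b)=-\sum_m\PP(G_m>0)/m$. By \eqref{spitzer} and \eqref{BE},
\[
\ln Q(0)=-\sum_{m=1}^\infty\frac{\PP(S_m>0)}m=J(b)+O(s^{-1/2}).
\]
The first claim follows, since $\ln H_0(b)=2J(b)-\ln(4b^2)$.

Next, $\PP(G_m>0)=\pi^{-1/2}\int_{b\sqrt m}^\infty\e^{-t^2}{\rm d}t$, so
\[
\frac{\rm d}{{\rm d}b}\ln H_0(b)
=\frac2{\sqrt\pi}\sum_{m=1}^\infty\frac{\e^{-mb^2}}{\sqrt m}-\frac2b .
\]
By \eqref{lerch}, the two sides of \eqref{zeta} have the same derivative. To
find the constant, put $t=bv$ in \eqref{Jdef} and use
$\int_0^\infty\ln(1+v^2)/(1+v^2)\,{\rm d}v=\pi\ln2$. This gives
\[
\ln H_0(b)=\frac2\pi\int_0^\infty
\ln\Bigl(\frac{1-\e^{-b^2(1+v^2)}}{b^2(1+v^2)}\Bigr)\frac{{\rm d}v}{1+v^2},
\]
which tends to $0$ as $b\downarrow0$ by monotone convergence.
\end{proof}

\subsection{Levels $N$ of order $\sqrt s$}
Put $u=(N+1)/\tau$. For fixed $k$ and $u\le\sqrt s$, \eqref{omega} and
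\eqref{front} yield
\[
\frac{C_k}{Z_k^{N+1}}=H_k(b)\,\e^{-w_ku}\Bigl(1+O\Bigl(\frac{1+u}{\sqrt s}\Bigr)\Bigr).
\]
Combined with \eqref{DPA}, this gives
\begin{equation}\label{level}
\PP(Q>N)=H_0(b)\,\e^{-2bu}
\Bigl(1+O\Bigl(\frac{1+u}{\sqrt s}\Bigr)+O(\e^{-cu})\Bigr).
\end{equation}
If $s=n\mu+\beta\sigma\sqrt n$ and $N+1=K\sigma\sqrt n$, the main term is
$H_0(\beta/\sqrt2)\,\e^{-2\beta K}$. It is asymptotically exact when
$K\to\infty$ and $K=o(\sqrt s)$.

Displays (1.6) and (3.19) of \cite{JvL} state this approximation for bounded
$u$ without the term $O(\e^{-cu})$. That term cannot be omitted. Let
$s\to\infty$ with $b$ and $u$ converging, and use the same letters for the
limits. Then \eqref{expansion} with $M=1$ gives
\[
\limsup_{s\to\infty}\Bigl|\PP(Q>N)-H_0(b)\e^{-2bu}
-2\re\bigl[H_1(b)\e^{-w_1u}\bigr]\Bigr|\le C\e^{-u\re w_2},
\]
with $C$ independent of $u$. We have $H_1(b)\ne0$, $\im w_1\neq0$ and
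$\re w_1<\re w_2$. So there are arbitrarily large $u$ for which
$H_1(b)\e^{-w_1u}$ is real and exceeds $C\e^{-u\re w_2}$. For these $u$, the tail
probability does not converge to $H_0(b)\e^{-2bu}$. Those two displays should
thus be read as \eqref{level}. The main theorem of \cite{JvL} is not affected.

\appendix
\section{Proofs of Lemmas \ref{lemf} and \ref{lemzeros}}

\begin{proof}[Proof of Lemma \ref{lemf}]
Near $v=0$ we have $\ln X(\e^v)=\mu v+\frac12\sigma^2v^2+O(v^3)$. Taking
$v=w/\tau$ gives $f_s(w)=\exp(w^2-2bw+O(n/\tau^3))$ for bounded $w$. This proves
(i), since $f(b)=\e^{-b^2}$. Part (ii) is Jensen's inequality.

For (iii), note that $(1-|X(\e^{i\theta})|^2)/\theta^2$ is positive for
$0<|\theta|\le\pi$ by \eqref{aper}, and tends to $\sigma^2$ as $\theta\to0$. So
it is at least some $c_1>0$. Fix $\rho_0\in(1,r)$ and let $p_j=\PP(X=j)$. For
$1\le\rho\le\rho_0$ and $|\theta|\le\pi$,
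\[
X(\rho)^2-|X(\rho\e^{i\theta})|^2
=\sum_{j,l}p_jp_l\,\rho^{j+l}\bigl(1-\cos((j-l)\theta)\bigr)
\ge1-|X(\e^{i\theta})|^2\ge c_1\theta^2 .
\]
Hence $|X(\rho\e^{i\theta})|^2\le X(\rho)^2\e^{-c_2\theta^2}$ with
$c_2=c_1/X(\rho_0)^2$. With $\rho=\e^{x/\tau}$ and $\theta=y/\tau$ this gives
$|f_s(x+iy)|\le f_s(x)\e^{-c_2y^2/\sigma^2}$, and $f_s(x)=O(1)$ by (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemzeros}]
By Lemma~\ref{lemf}(ii) there are no zeros with $0<\re w\le b$. The points $w_k$
and $x_M$ depend continuously on $b$, which ranges over a compact set. So one
$\delta>0$ makes the disks $|w-w_k|\le\delta$, $|k|\le M$, disjoint and contained
in $b<\re w<x_M$ for all such $b$. By Lemma~\ref{lemf}(iii) there is a constant
$y_0$ such that $|f_s(w)|\le\frac12$ for $b\le\re w\le x_M$ and
$y_0\le|\im w|\le\pi\tau$. We take $y_0$ so large that the disks lie in
$|\im w|<y_0$.

Remove the open disks from the rectangle $b\le\re w\le x_M$, $|\im w|\le y_0$.
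On what is left, $1-f$ has no zeros. By compactness in $(b,w)$, we have
$|1-f|\ge2c$ there for some $c\in(0,\frac12)$. For large $s$,
Lemma~\ref{lemf}(i) gives $|f_s-f|\le c$ on the rectangle. Thus $|1-f_s|\ge c$
off the open disks, and by Rouch\'e's theorem each disk contains exactly one
zero $\omega_k$ of $1-f_s$, which is simple. Uniqueness and complex conjugation
give $\omega_{-k}=\overline{\omega_k}$.

Finally, $(1-f(w))/(w-w_k)$ is continuous in $(b,w)$ and nonzero on the $k$th
disk, and hence bounded away from $0$. Therefore
\[
|\omega_k-w_k|=O\bigl(|1-f(\omega_k)|\bigr)
=O\bigl(|f_s(\omega_k)-f(\omega_k)|\bigr)=O(s^{-1/2}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{CP} J.T. Chang and Y. Peres. Ladder heights, Gaussian random walks and
the Riemann zeta function. \emph{Ann. Probab.} 25:787--802, 1997.

\bibitem{Bateman} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F.G. Tricomi.
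\emph{Higher Transcendental Functions}, Vol.~I. McGraw-Hill, 1953.

\bibitem{Feller} W. Feller. \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{FS} P. Flajolet and R. Sedgewick. \emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{Lerch} A.J.E.M. Janssen and J.S.H. van Leeuwaarden. On Lerch's
transcendent and the Gaussian random walk. \emph{Ann. Appl. Probab.}
17:421--439, 2007.

\bibitem{JvL} A.J.E.M. Janssen and J.S.H. van Leeuwaarden. Dominant poles and
tail asymptotics in the critical Gaussian many-sources regime.
arXiv:1512.05505. Statement and equation numbers refer to the version of
December 2015.

\bibitem{JvLS} A.J.E.M. Janssen and J.S.H. van Leeuwaarden. Spitzer's identity
for discrete random walks. arXiv:1710.09670, 2017.

\bibitem{JLM} A.J.E.M. Janssen, J.S.H. van Leeuwaarden and B.W.J. Mathijsen.
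Novel heavy-traffic regimes for large-scale service systems. arXiv:1411.5251,
2014.

\bibitem{JLZ} A.J.E.M. Janssen, J.S.H. van Leeuwaarden and B. Zwart. Corrected
asymptotics for a multi-server queue in the Halfin--Whitt regime.
\emph{Queueing Syst.} 58:261--301, 2008.

\bibitem{JMM} P. Jelenkovi\'c, A. Mandelbaum and P. Mom\v{c}ilovi\'c. Heavy
traffic limits for queues with many deterministic servers. \emph{Queueing Syst.}
47:53--69, 2004.

\bibitem{Sgibnev} M.S. Sgibnev. An asymptotic expansion for the distribution of
the supremum of a random walk. \emph{Studia Math.} 140:41--55, 2000.

\bibitem{Siegmund} D. Siegmund. Corrected diffusion approximations in certain
random walk problems. \emph{Adv. Appl. Probab.} 11:701--719, 1979.

\bibitem{Spitzer} F. Spitzer. A combinatorial lemma and its application to
probability theory. \emph{Trans. Amer. Math. Soc.} 82:323--339, 1956.
\end{thebibliography}

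\end{document}
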